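# Chordal Deletion and Chordal Editing have no polynomial kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chordal Deletion asks whether a graph can be made chordal by deleting at most $k$ edges. Chordal Editing allows both deletions and additions. We prove that neither problem has a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Under the same assumption, we disprove the conjecture of Bessy and Perez that completion has a polynomial kernel for every class of chordal graphs defined by finitely many additional obstructions. One six-vertex obstruction suffices.

## 1. Introduction

A *hole* is an induced cycle of length at least four. A graph is *chordal* if it has no hole. All four standard ways of making a graph chordal are fixed-parameter tractable in the number $k$ of modifications [18, 21, 6]. The existence of a polynomial kernel was settled for two of them.

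| Modification | Polynomial kernel? |
|---|---|
| Add edges | Yes: Kaplan, Shamir and Tarjan [18]; improved to $O(k^2)$ vertices in [22] |
| Delete vertices | Yes: Jansen and Pilipczuk [17]; improved in [1] |
| Delete edges (Chordal Deletion) | Previously open |
| Add and delete edges (Chordal Editing) | Previously open |

The last two cases are posed as an open problem in the survey of Crespelle, Drange, Fomin and Golovach [7], and again by Dumas, Perez, Rocton and Todinca [13]. Polynomial kernels for deletion and editing are known for several subclasses of chordal graphs, including 3-leaf powers [2], trivially perfect graphs [12], and block and strictly chordal graphs [13]. Lower bounds are known when a single cycle length is forbidden [16, 5]. To our knowledge, no superpolynomial lower bound was known for the class of chordal graphs.

We settle both cases. A *compression* of size $g(k)$ is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of some fixed language, with at most $g(k)$ bits. Every kernel is a compression.

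**Theorem 1.** *Neither Chordal Deletion nor Chordal Editing has a polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Moreover, neither has a compression of size $k^{o(\log k/\log\log k)}$ unless every language in $\mathrm{coNP}$ has nondeterministic circuits of quasi-polynomial size.*

Our second result concerns $\mathcal G$-Completion, which asks whether a graph can be turned into a member of $\mathcal G$ by adding at most $k$ edges. Bessy and Perez conjectured that this problem has a polynomial kernel whenever $\mathcal G$ consists of the chordal graphs that avoid a fixed finite set of induced subgraphs ([3]; see [13, Conjecture 1]). The conjecture holds for the subclasses named above, for proper interval graphs [3] and for ptolemaic graphs [8]. Sheng, Bai and Xiao [23] recently obtained a polynomial kernel even for interval graphs, which have infinitely many additional obstructions.

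The *3-sun* consists of a triangle $u_1u_2u_3$ and an independent set $\{w_1,w_2,w_3\}$, where $u_iw_j$ is an edge exactly when $i\ne j$. Let $\mathcal S$ be the class of chordal graphs with no induced 3-sun.

**Theorem 2.** *$\mathcal S$-Completion has no polynomial compression, even on split graphs, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Hence the Bessy–Perez conjecture is false unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Method.** The main new ingredient is an undirected cut network that selects one of $m^d$ inputs at cost proportional to $(2\log_2 m+1)^d$. It needs only $dm$ possible separation requirements to address all the inputs. We enforce these requirements using holes through a single vertex. The resulting parameter is polynomial in $m$, with an exponent independent of the constant $d$.

Several of the supporting ideas are known. Connections between holes and cut problems are central to the algorithms in [21, 6, 17]. Three-terminal cut instances were composed in [9] to obtain a lower bound for Multicut. Selection trees appear in [20] and, for directed graphs, in the recent lower bound for Directed Feedback Vertex Set [19]. The proof of Theorem 2 follows the propagation approach of [20, 16, 5].

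## 2. Preliminaries

We use three standard facts about chordal graphs (see [4]).

- Adding a simplicial vertex, that is, one whose neighbourhood is a clique, preserves chordality.
- Gluing two chordal graphs along a clique preserves chordality.
- A graph that has a tree decomposition whose bags are cliques is chordal.

The following criterion is due to Fortnow and Santhanam [15]; see also [11]. We include the proof because we need a quantitative form.

**Lemma 3.** *Let $L$ and $Q$ be languages, and let $t=t(n)\ge n$. Suppose that, for all large $n$, a map $f$ computable in time $t^{O(1)}$ sends $t$-tuples of $n$-bit strings to strings of fewer than $t$ bits, and that*
$$f(x_1,\dots,x_t)\in Q\iff x_i\in L\text{ for some }i.$$
*Then the complement of $L$ has nondeterministic circuits of size $t^{O(1)}$. In particular, if $L$ is NP-hard and $t$ is polynomially bounded, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

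*Proof.* Let $U$ be a nonempty set of $n$-bit strings outside $L$. The map $f$ takes fewer than $2^t$ values on $U^t$, all outside $Q$. So some value $s\notin Q$ is taken by at least $(|U|/2)^t$ tuples. At least half of the strings of $U$ occur in those tuples.

Start with all $n$-bit strings outside $L$, and repeatedly remove the strings covered in this way. This gives at most $n+1$ values $s\notin Q$. An $n$-bit string lies outside $L$ if and only if it occurs in a tuple that $f$ maps to one of these values. The circuit stores the values and guesses the tuple. ∎

The problem 3-Terminal Cut asks whether three given vertices of an unweighted graph can be pairwise separated by deleting at most $b$ edges. It is NP-complete [10].

A *cut instance of order $n$* is a graph with at most $2n$ vertices and three distinct terminals. It is *positive* if its terminals can be pairwise separated by deleting at most $n$ edges.

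Every $n$-bit instance of 3-Terminal Cut can be converted in polynomial time into an equivalent cut instance of order $n$. With adjacency-matrix encoding, the graph has at most $n$ vertices and at most $n$ edges, so we may assume $b\le n$. Add $n-b$ new paths of length two between two of the terminals. Each raises the optimum by exactly one. For $n\ge4$, malformed strings can be replaced by a negative instance.

Theorem 1 will follow from the next proposition, which is proved in Sections 3 and 4.

**Proposition 4.** *Let $d,h,n\ge1$, $m=2^h$ and $t=m^d$. Given $t$ cut instances of order $n$, one can construct a graph $G$ and an integer $k\ge n$ with*
$$k=O\big(d^4m^3n^3(2h+1)^d\big),$$
*in time polynomial in $t$ and $k$, such that the following hold.*

1. *If some input is positive, then $G$ can be made chordal by deleting at most $k$ edges.*
2. *If $G$ can be made chordal by at most $k$ edge additions and deletions, then some input is positive.*

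## 3. The selection network

Put $D=dh$ and $r=d+3$. All words are binary. We write $\varepsilon$ for the empty word, $u\preceq w$ if $u$ is a prefix of $w$, and $w^-$ for $w$ without its last letter.

An *address* is a word $\alpha=a_1a_2\cdots a_d$ with each $a_j\in\{0,1\}^h$. Index the input instances as $J_\alpha$ by the $t$ addresses.

Informally, the inputs sit at the leaves of a binary tree whose levels are grouped into $d$ blocks of $h$ levels. Three copies of the tree connect three roots to the terminals of every input. In the intended cut, part $j$ absorbs all branches that leave the selected path in block $j$. A separation requirement stops part $j$ from absorbing the selected path as well.

### Construction

We define a multigraph $M$. For $1\le i\le r$, *lane $i$* has a vertex $v_i(w)$ for every word $w$ with
$$|w|\le\min\{(i-1)h,\,D\}.$$
Its *root* is $\rho_i=v_i(\varepsilon)$. Lanes $d+1,d+2,d+3$ are the *data lanes*. Note that, for $1\le j\le d$,
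$$\text{if }(j-1)h<|w|\le jh,\text{ then }v_i(w)\text{ exists exactly when }i>j.\tag{1}$$

Give each data lane the width $\omega_i=n+1$. Writing $\sigma_j=\sum_{i>j}\omega_i$, define the other widths by
$$\omega_j=2h\,\sigma_j\qquad(j=d,d-1,\dots,1).$$
Put $\beta=\omega_1+\dots+\omega_d$. Since $\sigma_{j-1}=(2h+1)\sigma_j$ for $1\le j\le d$, we have
$$\beta+3(n+1)=\sigma_0=3(n+1)(2h+1)^d.\tag{2}$$

There are three kinds of edges.

- **Lane edges.** For each lane vertex $v_i(w)$ with $w\neq\varepsilon$, put $\omega_i$ parallel edges between $v_i(w^-)$ and $v_i(w)$.
- **Spokes.** For $1\le j\le d$, $i>j$, $|w|=(j-1)h$ and $1\le|u|\le h$, put $\omega_i$ parallel edges between $v_j(w)$ and $v_i(wu)$.
- **Input edges.** For each address $\alpha$, add a copy of $J_\alpha$ and identify its terminals with $v_{d+1}(\alpha)$, $v_{d+2}(\alpha)$ and $v_{d+3}(\alpha)$.

The *location* of $v_i(w)$ is $w$. The location of a vertex of $J_\alpha$ is $\alpha$.

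For $1\le j\le d$ and $a\in\{0,1\}^h$, define
$$S_{j,a}=\{v_i(wu):\ i>j,\ |w|=(j-1)h,\ u\preceq a\}.$$
Here $u$ may be empty.

For an address $\alpha=a_1\cdots a_d$, an *$\alpha$-cut* is a set of edges of $M$ whose deletion separates $\rho_j$ from $S_{j,a_j}$ for every $j\le d$, and separates the three data roots pairwise.

### Small cuts solve the selected input

**Lemma 5.** *If $M$ has an $\alpha$-cut with at most $\beta+n$ edges, then $J_\alpha$ is positive.*

*Proof.* Call a lane edge *selected* if the locations of both its ends are prefixes of $\alpha$. We construct $\beta$ edge-disjoint paths, each of which the cut must meet.

Fix $j\le d$ and let $w=a_1\cdots a_{j-1}$. There are exactly $2h$ words $u$ with $1\le|u|\le h$ and $u^-\preceq a_j$. For each such $u$ and each $i>j$, take $\omega_i$ paths along the following route.

- Go down lane $j$ from $\rho_j$ to $v_j(w)$.
- Take a spoke to $v_i(wu)$.
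- If $u\preceq a_j$, stop. Otherwise take one lane edge up to $v_i(wu^-)$.

Each path ends in $S_{j,a_j}$. The number of paths for this $j$ is $2h\sigma_j=\omega_j$, so their first parts can use distinct parallel edges of lane $j$. First parts for different $j$ lie in different lanes, and they use only selected edges.

The lane edges used in the last step are not selected. Each bundle of parallel spokes, and each bundle of unselected lane edges, is used by at most one triple $(j,i,u)$. It has $\omega_i$ edges, one for each path of that triple. Thus all $\beta$ paths can be chosen edge-disjoint.

These paths use no input edge and no selected edge of a data lane. The cut therefore contains at most $n$ edges of those two kinds. Data lanes have width $n+1$, so each data root $\rho_i$ remains connected to $v_i(\alpha)$. Hence the at most $n$ cut edges inside $J_\alpha$ separate its three terminals. ∎

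### A positive input gives a small cut

**Lemma 6.** *Suppose $J_\alpha$ is positive, where $\alpha=a_1\cdots a_d$. Then there is a labelling $\lambda:V(M)\to\{1,\dots,r\}$ with the following properties.*

- **(a)** *$\lambda(\rho_i)=i$ for all $i$.*
- **(b)** *Suppose $1\le j\le d+1$, $|w|=(j-1)h$ and $w\not\preceq\alpha$. Then all vertices whose location has prefix $w$ have the same label, and that label is smaller than $j$.*
- **(c)** *For $j\le d$, no vertex of $S_{j,a_j}$ has label $j$.*
- **(d)** *At most $\beta+n$ edges of $M$ join different labels.*

*Proof.* If $w\preceq\alpha$, give $v_i(w)$ the label $i$. Extend this to $J_\alpha$ using the three data labels, so that at most $n$ of its edges join different labels. If $w\not\preceq\alpha$, let $p\ge1$ be the first position at which $w$ differs from $\alpha$, and give every vertex located at $w$ the label $\lceil p/h\rceil$.

Properties (a) and (b) are immediate.

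For (c), consider $v_i(wu)\in S_{j,a_j}$. If $w\preceq\alpha$, then $wu\preceq\alpha$ and the label is $i>j$. Otherwise the label is smaller than $j$ by (b).

For (d), note that for every edge, the location of one end is a prefix of the location of the other. If the shorter location is not a prefix of $\alpha$, both ends have the same label. Apart from the edges of $J_\alpha$, two cases remain.

*A lane edge between $v_i(w^-)$ and $v_i(w)$, with $w^-\preceq\alpha$.* Its labels differ only if $w\not\preceq\alpha$. There is one such word $w$ of each length. By (1), the lengths $(j-1)h+1,\dots,jh$ contribute $h\sigma_j$ edges.

*A spoke between $v_j(w)$ and $v_i(wu)$, with $w\preceq\alpha$.* If $u\not\preceq a_j$, both ends have label $j$. The $h$ nonempty prefixes $u$ of $a_j$ contribute $h\sigma_j$ edges.

The total is at most $n+\sum_{j\le d}2h\sigma_j=n+\beta$. ∎

## 4. From the network to chordal graphs

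### A chordal scaffold

Introduce a set of $dm$ new vertices,
$$X=\{x_{j,a}:1\le j\le d,\ a\in\{0,1\}^h\}.$$
For $1\le j\le d$ and $|w|=(j-1)h$, let the bag $K_w$ consist of

- all lane vertices located at words $wu$ with $0\le|u|\le h$, and
- all vertices $x_{j',a}$ with $j'\ge j$.

For $|w|=D$, let $K_w=V(J_w)$. Let $G_0$ be the simple graph on $V(M)\cup X$ in which two vertices are adjacent exactly when they share a bag.

Arrange the bags in an $m$-ary tree, where $K_w$ is the parent of $K_{wa}$ for $a\in\{0,1\}^h$. A vertex of $M$ lies in one bag or in two adjacent bags. The vertex $x_{j,a}$ lies in exactly the bags of the top $j$ levels. This is therefore a tree decomposition into cliques, and $G_0$ is chordal.

By construction:

- the ends of every edge of $M$ are adjacent in $G_0$;
- $x_{j,a}$ is adjacent to every vertex of $S_{j,a}$;
- $X\cup\{\rho_1,\dots,\rho_r\}$ is a clique, since it is contained in $K_\varepsilon$.

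Every bag has at most $3rm+2n$ vertices. Put
$$\Lambda=(d+1)(3rm+2n)^2.$$

Given $\alpha$ and $\lambda$ as in Lemma 6, call an edge of $G_0$ *bad* if it joins two vertices of $M$ with different labels, or joins some $x_{j,a_j}$ to a vertex with label $j$.

**Lemma 7.** *There are fewer than $\Lambda$ bad edges.*

*Proof.* Consider a bag $K_w$ with $|w|=(j-1)h$ and $w\not\preceq\alpha$, where $j\le d+1$. By Lemma 6(b), its vertices from $M$ share a label smaller than $j$. Its vertices from $X$ have first index at least $j$. So this bag contains no bad edge. All bad edges therefore lie in the $d+1$ bags with $w\preceq\alpha$. ∎

### The graph $G$

Set
$$R=\Lambda(\beta+n+1),\qquad k=d(m-1)R+R-1.$$
We have $n\le k<dmR$ and $\Lambda=O(d^3m^2n^2)$. Together with (2), this gives the bound on $k$ in Proposition 4.

An *ear* on a pair $p,q$ is a new vertex adjacent to exactly $p$ and $q$. Obtain $G$ from $G_0$ as follows.

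1. For each edge $e$ of $M$, add $\Lambda$ ears on the ends of $e$. Parallel edges receive separate ears.
2. For all $j,a$ and each $v\in S_{j,a}$, add $R$ ears on $v,x_{j,a}$.
3. For $j\le d$ and $a\in\{0,1\}^h$, add a clique $Y_{j,a}$ of size $R$, completely joined to $\{\rho_j\}\cup(X\setminus\{x_{j,a}\})$.
4. For each data lane $i$, add a clique $Y_i$ of size $R$, completely joined to $\{\rho_i\}\cup X$.
5. Let $Y$ be the union of the cliques from steps 3 and 4. Add a clique $Z$ of size $2k+1$, completely joined to $X\cup Y$.

There are no other edges. In particular, there are no edges between different cliques from steps 3 and 4. We call $X\cup Y\cup Z$ the *core*. The construction takes time polynomial in $t$ and $k$.

### Proof of Proposition 4(1)

Let $J_\alpha$ be positive, with $\alpha=a_1\cdots a_d$, and take $\lambda$ from Lemma 6. Delete the following edges from $G$:

- all bad edges of $G_0$;
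- one edge at each ear that belongs to an edge of $M$ joining different labels;
- for each $j\le d$, all edges from $\rho_j$ to the cliques $Y_{j,a}$ with $a\ne a_j$.

By Lemmas 6(d) and 7, the number of deleted edges is at most
$$(\Lambda-1)+\Lambda(\beta+n)+d(m-1)R=k.$$

Every ear is now simplicial. An ear from step 1 either has degree one or lies on an edge of $G_0$ that is not bad. An ear from step 2 lies on an edge that is not bad, by Lemma 6(c). So it suffices to show that the graph $H$ left after removing all ears is chordal.

Let $C_i=\lambda^{-1}(i)$, and define the cliques
$$Q_i=\begin{cases}Y_{i,a_i}\cup(X\setminus\{x_{i,a_i}\})&\text{if }i\le d,\\ Y_i\cup X&\text{if }i>d.\end{cases}$$
By Lemma 6(a) and the choice of deleted edges, every neighbour of $C_i$ in $H$ lies in $C_i\cup Q_i$. Thus $H$ is obtained from the core by gluing on each $H[C_i\cup Q_i]$ along the clique $Q_i$.

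The core is chordal: its vertices from $Y$ are simplicial in it, and $X\cup Z$ is a clique.

No edge inside $C_i\cup Q_i$ was deleted. In $H[C_i\cup Q_i]$, every vertex from $Y$ has closed neighbourhood $Q_i\cup\{\rho_i\}$, which is a clique. Removing these vertices leaves an induced subgraph of $G_0$. So each piece is chordal, and hence so is $H$. ∎

### Proof of Proposition 4(2)

Let $F$ be a set of at most $k$ vertex pairs such that $H=G\triangle F$ is chordal. Since $|Z|=2k+1$, some $z\in Z$ lies in no pair of $F$. Its closed neighbourhood in $H$ is exactly the core. This gives the following rule.

> **(★)** If two distinct vertices of $X\cup Y$ are joined in $H$ by a path whose inner vertices lie outside the core, then they are adjacent in $H$.

Indeed, otherwise a shortest such path forms a hole together with $z$.

**Step 1: $F$ selects an address.** Fix $j\le d$. Let $F_j$ consist of the pairs of $F$ contained in $\{\rho_j\}\cup\bigcup_aY_{j,a}$. Let $c_a$ be the number of $H$-neighbours of $\rho_j$ in $Y_{j,a}$. Choose $a_j$ to maximize $c_a$, and put $g_j=c_{a_j}\le R$.

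By (★), all these neighbours are pairwise adjacent in $H$. Counting deleted and added edges gives
$$|F_j|\ \ge\ mR-\sum_a c_a+g_j\sum_{a\ne a_j}c_a\ \ge\ mR-g_j.$$
The last inequality is clear if $g_j\ge1$. If $g_j=0$, it holds because every $c_a$ is zero.

The sets $F_j$ are disjoint. So the remainder $F'=F\setminus\bigcup_jF_j$ satisfies
$$|F'|\le R-1-\sum_{j\le d}(R-g_j).$$
In particular,
$$|F'|<g_j\le R\qquad\text{for every }j\le d.\tag{3}$$
Put $\alpha=a_1\cdots a_d$.

None of the pairs counted in the remaining steps lies inside a set $\{\rho_j\}\cup\bigcup_aY_{j,a}$. Such a pair is therefore edited only if it belongs to $F'$.

**Step 2: the separation requirements survive.** Let $H^\circ$ be $H$ with the core removed.

Fix $j\le d$. By (3), one of the $g_j$ neighbours $y\in Y_{j,a_j}$ of $\rho_j$ is still nonadjacent to $x_{j,a_j}$. Also by (3), for each $v\in S_{j,a_j}$, one of the $R$ ears on $v,x_{j,a_j}$ retains both its edges. A path from $\rho_j$ to $v$ in $H^\circ$ would thus violate (★) for $y$ and $x_{j,a_j}$. So $H^\circ$ has no path from $\rho_j$ to $S_{j,a_j}$.

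Now let $i\ne i'$ be data lanes. Pair the vertices of $Y_i$ bijectively with those of $Y_{i'}$. The $R$ resulting sets $\{\rho_iy,\ yy',\ y'\rho_{i'}\}$ are disjoint, so by (3) one of them avoids $F$. Applying (★) to its vertices $y$ and $y'$ shows that $H^\circ$ has no path from $\rho_i$ to $\rho_{i'}$.

**Step 3: extracting a cut.** Let $E^*$ consist of the edges $e$ of $M$ for which each of the $\Lambda$ ears of $e$ has lost an edge. Then
$$\Lambda|E^*|\le|F'|<R=\Lambda(\beta+n+1),$$
so $|E^*|\le\beta+n$.

Every path in $M-E^*$ can be followed in $H^\circ$ through intact ears. By Step 2, $E^*$ is an $\alpha$-cut. By Lemma 5, $J_\alpha$ is positive. ∎

### Proof of Theorem 1

Given $n$, take $h=\lceil\log_2n\rceil$, so that $n\le m<2n$. Suppose that
$$1\le d\le \frac{h}{\log_2(2h+1)}.\tag{4}$$
Then $(2h+1)^d\le m$, and Proposition 4 gives $k=O(h^4m^7)$. Hence $n\le k\le m^8$ for all large $n$, and the construction takes time $t^{O(1)}$, where $t=m^d$. For both Chordal Deletion and Chordal Editing, $(G,k)$ is a yes-instance exactly when some input is positive.

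Suppose either problem has a compression of size $O(k^c)$, with $c$ a positive integer. Take $d=8c+1$, which satisfies (4) for large $n$. The compressed instance has $O(m^{8c})$ bits, which is fewer than $t$ for large $n$. Since $t$ is polynomial in $n$, Lemma 3 applied to 3-Terminal Cut gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Suppose instead that the compression has size $k^{o(\log k/\log\log k)}$. Take the largest $d$ allowed by (4). Then $t=2^{\Theta(h^2/\log h)}$. Since $\log k=\Theta(h)$, the compressed instance has $2^{o(h^2/\log h)}$ bits, again fewer than $t$ for large $n$. By Lemma 3, the complement of 3-Terminal Cut has nondeterministic circuits of size $n^{O(\log n/\log\log n)}$. The same then holds for every language in $\mathrm{coNP}$. ∎

## 5. The Bessy–Perez conjecture

We use an auxiliary problem, Hexagon Completion. Its input consists of a bipartite graph $\Gamma$ with classes $U$ and $W$, a set of *optional* nonedges between $U$ and $W$, and an integer $k$. It asks for a set $F$ of at most $k$ optional pairs such that $\Gamma+F$ has no induced 6-cycle.

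In a bipartite graph, the only possible chords of a 6-cycle are its three long diagonals.

**Lemma 8.** *Hexagon Completion reduces in polynomial time to $\mathcal S$-Completion on split graphs, with the same parameter.*

*Proof.* For each non-optional nonedge $uw$ with $u\in U$ and $w\in W$, add $k+1$ new internally disjoint paths of length five from $u$ to $w$. This gives a bipartite graph $\Gamma'$ with classes $U'\supseteq U$ and $W'\supseteq W$. Make $U'$ a clique to obtain a split graph $G$.

Let $F$ solve the Hexagon Completion instance. A 6-cycle of $\Gamma'+F$ through a new vertex would consist of a whole new path and the absent edge $uw$. So $\Gamma'+F$ has no induced 6-cycle.

The graph $G+F$ is split, hence chordal. Suppose it has an induced 3-sun. The three central vertices are not simplicial, so they lie in $U'$. Each outer vertex has a non-neighbour among them, so it lies in $W'$. These six vertices induce a 6-cycle in $\Gamma'+F$, a contradiction. Thus $G+F\in\mathcal S$.

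Conversely, suppose $G+F'\in\mathcal S$ and $|F'|\le k$. Let $\Gamma''$ be the bipartite graph formed by the edges of $G+F'$ between $U'$ and $W'$. Suppose $\Gamma''$ has an induced 6-cycle, on vertices $u_1,u_2,u_3\in U'$ and $w_1,w_2,w_3\in W'$, with $u_iw_j$ an edge exactly when $i\ne j$. If some $w_iw_j$ is an edge of $G+F'$, then $w_iw_ju_iu_j$ is a hole. Otherwise the six vertices induce a 3-sun. Both are impossible, so $\Gamma''$ has no induced 6-cycle.

If $F'$ contained a non-optional pair between $U$ and $W$, the $k+1$ paths attached to that pair would form 6-cycles needing $k+1$ distinct chords. So the pairs of $F'$ between $U$ and $W$ are all optional. Adding them to $\Gamma$ gives an induced subgraph of $\Gamma''$, so they form a solution. ∎

### Gadgets

Every gadget has six vertices arranged in a hexagon, alternately in $U$ and $W$.

- In a **choice gadget**, five sides are edges. The sixth side is optional and is called the *input*. The three long diagonals are optional and are called the *outputs*.
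- In a **conflict gadget**, two opposite sides are optional and are called the *inputs*. The other four sides are edges. The diagonals are non-optional nonedges.

A **link** joins an output $p_0q_0$ of one gadget to an input $p_4q_4$ of another, where $p_0,p_4\in U$. It consists of the following.

- Two paths $p_0p_1p_2p_3p_4$ and $q_0q_1q_2q_3q_4$ with new inner vertices.
- The optional pairs $p_iq_i$ for $0\le i\le4$, called *rungs*.
- For each $1\le i\le4$, a new path of length three from $p_i$ to $q_i$, called a *handle*.

No other pairs are optional, and links preserve bipartiteness.

If rung $i-1$ is present, then the path $p_ip_{i-1}q_{i-1}q_i$ and the $i$th handle form a 6-cycle. Its only possible chord is rung $i$. Hence a solution that contains an output also contains every input linked from it.

### The composition

Take $t=3^s$ formulas, where $s\ge1$. Each has at most $n$ clauses, with exactly three literal occurrences per clause and repetitions allowed. Build $\Gamma$ as follows.

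1. Arrange choice gadgets in a complete ternary tree with $s$ levels. Link the three outputs of each non-leaf gadget to the inputs of its three children, one each. Make the input of the root gadget an edge.
2. Assign the $3^s$ outputs of the last level to the formulas.
3. For each clause of each formula, add a choice gadget whose input is linked from that formula's output. Its three outputs represent the literal occurrences of the clause.
4. For each pair of complementary literal occurrences in the same formula, add a conflict gadget. Link the two corresponding outputs to its two inputs, one each.

Every input except that of the root receives exactly one link. Put $k=5(s+n+3n^2)$.

**Lemma 9.** *This instance of Hexagon Completion has a solution if and only if one of the formulas is satisfiable.*

*Proof.* Suppose there is a solution. If the input of a choice gadget is present, its hexagon needs a chord, so one of its outputs is present. Starting from the root, we find a formula whose output is present. Each of its clauses then has a literal occurrence whose output is present. No two such occurrences are complementary, since their conflict gadget would induce a 6-cycle. So the formula is satisfiable.

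Conversely, fix a satisfying assignment of a formula $\varphi$. Choose the $s$ outputs on the way from the root to $\varphi$, and the output of one true literal occurrence in each clause of $\varphi$. Let $F$ consist of the chosen outputs and all rungs of all links leaving them. There are at most $s+n$ chosen outputs and at most $s+n+3n^2$ such links, so $|F|\le k$.

The graph $\Gamma+F$ has the following properties.

- **(i)** In each link, either all five rungs are present or none is.
- **(ii)** A choice gadget has either its input and exactly one output present, or neither its input nor any output present.
- **(iii)** A conflict gadget has at most one input present.

Suppose $C$ is an induced 6-cycle of $\Gamma+F$.

*The cycle $C$ has no inner vertex of a handle.* Otherwise $C$ consists of the handle of an absent rung $p_iq_i$ and a second path $P$ of length three from $p_i$ to $q_i$.

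- If $i\le3$, the middle edge of $P$ must be rung $i-1$ or rung $i+1$.
- If $i=4$ and $P$ stays in the target gadget, then $P$ uses a long diagonal of that gadget.
- If $i=4$ and $P$ leaves the target gadget, then both inner vertices of $P$ lie outside it, because an outside vertex has at most one neighbour in it. Only one link is attached to the pair $p_4q_4$, so the middle edge of $P$ is rung 3 of that link.

In each case $P$ uses an absent pair, by (i), (ii) and the fact that conflict gadgets have no diagonals.

*The cycle $C$ has no vertex $p_i$ or $q_i$ of a link with $1\le i\le3$.* Distinct gadgets are at distance at least four, so $C$ misses at least one of the two gadgets joined by the link. Suppose $C$ meets $\{p_i,q_i\}$ for some $i\in\{1,2,3\}$, and choose such an $i$ closest to a missed gadget. Let $i'$ be the adjacent index in the other direction. The only possible neighbours of $p_i$ on $C$ are $q_i$ and $p_{i'}$, and symmetrically for $q_i$. So $C$ contains the path $p_{i'}p_iq_iq_{i'}$. By (i), the rung $p_{i'}q_{i'}$ is present, and it is a chord of $C$.

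Hence $C$ lies in a single gadget. By (ii) and (iii), every gadget induces either seven edges or at most five. This is a contradiction. ∎

### Proof of Theorem 2

Lemmas 8 and 9 turn $t=3^s$ instances of 3-SAT of length $n$ into one instance of $\mathcal S$-Completion on a split graph. Malformed strings are first replaced by a fixed unsatisfiable formula. The construction takes time polynomial in $t$ and $n$, has parameter $k=O(n^2+\log t)$, and gives a yes-instance exactly when some formula is satisfiable.

Suppose there is a compression of size $O(k^c)$. Let $t$ be the least power of three that is at least $n^{2c+1}$. The compressed instance has $O(n^{2c})$ bits, which is fewer than $t$ for large $n$. Lemma 3 gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

## 6. A remaining question

Theorem 1 does not exclude kernels of size $k^{O(\log k)}$. Kernels of that size are known for Vertex Multiway Cut [14]. Since our lower bound comes from an undirected cut problem, it is natural to ask whether Chordal Deletion has a quasi-polynomial kernel.
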